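\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\cyl}{\mathfrak{C}}
\newcommand{\cc}[2]{\langle #1, #2 \rangle}
\newcommand{\ldm}{\la/d/\mu}
\newcommand{\inbox}{\subseteq k \times \ell}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title{Cylindric skew Schur functions from a column exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. McNamara proved two main theorems about cylindric skew Schur functions. The first writes any such function as a signed sum of skew Schur functions whose shapes are built by adding ribbons. The second says that the function is Schur-positive, or even $F$-positive, only when its shape is an ordinary skew shape. We obtain both theorems in full from one involution on semistandard Young tableaux, which exchanges the tops of two columns. The proofs use no determinants and no quantum cohomology.
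\end{abstract}

\maketitle

\section{Introduction}

A cylindric skew Schur function is the generating function for the semistandard tableaux of a shape drawn on a cylinder. Such tableaux were enumerated by I.~Gessel and C.~Krattenthaler \cite{GeKr97}. They govern multiplication in the quantum cohomology of the Grassmannian, by work of A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton \cite{BCF99} and of A.~Postnikov \cite{Pos05}. How these functions compare with ordinary skew Schur functions was settled by P.~McNamara. He expanded each of them as a signed sum of skew Schur functions \cite[Theorem 6.5]{McN06}, and he showed that Schur-positivity and $F$-positivity fail in every non-trivial case \cite[Theorems 5.1 and 5.7]{McN06}. Our purpose is to give short, elementary proofs of these results. The definitions we need are collected in Section~\ref{sec:shapes}.

The signed expansion is proved in Section~\ref{sec:expansion}. McNamara derives it from a sum of determinants due to Gessel and Krattenthaler, using the Jacobi--Trudi identity and an induction on signed integer sequences. C.~Korff and D.~Palazzo \cite{KoPa20} later obtained the Schur expansion from operators on alternating tensors. The shortest earlier route that we know is implicit in \cite[\S\S 2--3]{BCF99}: for an inner shape that fits in the defining rectangle, the expansion follows by comparing the rim hook rule with the formula for quantum Kostka numbers. That route needs the quantum cohomology ring with its Schubert basis, together with the Jacobi--Trudi and Pieri formulas. It sorts the non-cylindric tableaux into classes and shows that each class sums to zero in the ring.

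We cancel the unwanted tableaux in pairs instead. The pairing is a form of the classical exchange of tails of lattice paths \cite{GeVi85}, whose versions for reflection groups and for the cylinder appear in \cite{GeZe92} and \cite{GeKr97}. In those arguments the exchange acts on arbitrary families of paths, so the outcome is a determinant or a sum of determinants. Our observation is that an exchange made at the \emph{last} time two columns agree modulo $n$ takes semistandard tableaux to semistandard tableaux. We can therefore work directly with the terms of the signed sum, and there is nothing to straighten afterwards.

In Section~\ref{sec:positivity} we turn to positivity. The proof in \cite{McN06} first analyses cylindric hooks and cylindric ribbons by two inductions, and then passes to general shapes with the coproduct on quasisymmetric functions. We replace all of this by two special cases of the involution. They exhibit a sum of coefficients that equals zero and has a positive subsum. McNamara also conjectured a cylindric substitute for Schur-positivity. That is a separate statement, which we do not use. It was proved by S.~J.~Lee \cite{Lee19} and in \cite{KoPa20}, and A.~Dobner \cite{Dob26} has given a short proof based on the fusion ring.

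We end this introduction by fixing notation, for which our references are \cite{Mac95, ec2}. We write $[t]=\{1,\ldots,t\}$, with $[0]=\emptyset$. Diagrams are drawn in French notation, and $\nu'_i$ is the height of column $i$ of the partition $\nu$. We write $\nu \inbox$ if $\nu$ has at most $k$ rows and at most $\ell$ columns. An \emph{$n$-ribbon} is a skew shape with $n$ boxes that is connected along edges and has no $2\times 2$ block; its \emph{width} is the number of columns it occupies. For a tableau $T$, let $x^T$ be the product of the variables $x_t$ over the entries $t$ of $T$. The skew Schur function $s_{\tau/\mu}$ is the sum of $x^T$ over the semistandard Young tableaux of shape $\tau/\mu$, and is $0$ if $\mu\not\subseteq\tau$. Nothing beyond this definition is needed until Section~\ref{sec:positivity}, where we quote three textbook facts.

\section{Cylindric skew shapes and their tableaux}\label{sec:shapes}

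The material in this section is standard; compare \cite[\S 3]{BCF99} and \cite[\S\S 3--4]{McN06}. Throughout, $k$ and $\ell$ are positive integers and $n=k+\ell$. The \emph{cylinder} is $\cyl=\mbz^2/(-\ell,k)\mbz$, and $\cc{i}{j}$ denotes the class of the box in column $i$ and row $j$. We give $\cyl$ the partial order generated by $\cc{i}{j}<\cc{i+1}{j}$ and $\cc{i}{j}<\cc{i}{j+1}$.

\begin{definition}
A finite convex subset $C$ of $\cyl$ is called a \emph{cylindric skew shape}. A \emph{cylindric tableau} of shape $C$ assigns positive integers to the boxes of $C$, weakly increasing along rows and strictly increasing up columns. The \emph{cylindric skew Schur function} $s_C$ is the sum of $x^T$ over these tableaux.
\end{definition}

We encode a partition $\nu$ with at most $\ell$ columns by the sequence
\[
b(\nu)=(b_1,\ldots,b_\ell), \qquad b_i=\nu'_i+\ell-i .
\]
Every strictly decreasing sequence of $\ell$ non-negative integers arises exactly once, and $\nu\inbox$ if and only if $b_1<n$. We call $\nu$ \emph{cylindric} if $b_1-b_\ell<n$, that is, if $\nu'_1-\nu'_\ell\leq k$. Since the left neighbour of $\cc{1}{j}$ is $\cc{\ell}{j-k}$, this says exactly that
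\[
I(\nu)=\{\cc{i}{j} : 1\leq i\leq \ell,\ j\in\mbz,\ j\leq \nu'_i\}
\]
is an order ideal of $\cyl$.

If $C$ is a non-empty cylindric skew shape and $I$ is the order ideal it generates, then $I\setminus C$ is an order ideal by convexity. Both ideals have a highest box in every column. After translating upwards, we can therefore write $C=I(\La)\setminus I(\mu)$ with cylindric partitions $\mu\subseteq\La$.

For cylindric $\nu$, the \emph{diagonal translation} $\cc{i}{j}\mapsto\cc{i+1}{j+1}$ carries $I(\nu)$ to $I(\nu[1])$, where the cylindric partition $\nu[1]$ is given by
\begin{equation}\label{equ:shift}
b(\nu[1])=(b_\ell+n,b_1,\ldots,b_{\ell-1}).
\end{equation}
Here $\nu[1]/\nu$ is an $n$-ribbon of width $\ell$. For instance, $\emptyset[1]$ is the hook $(\ell,1^k)$. We write $\nu[d]$ for the result of $d$ such translations. A cylindric partition with $b_1\geq n$ is the translate of the cylindric partition encoded by $(b_2,\ldots,b_\ell,b_1-n)$. Hence every cylindric partition equals $\la[d]$ for some $\la\inbox$ and $d\geq0$. Moreover, $\la$ is determined by the residues of the $b_i$ modulo $n$, and $d$ is then determined by the size. So, up to translation, every cylindric skew shape has the form
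\[
\ldm := I(\la[d])\setminus I(\mu),
\]
with $\la\inbox$ and with $\mu\subseteq\la[d]$ cylindric. We identify its boxes with those of the skew shape $\la[d]/\mu$.

It remains to describe tableaux in these terms. Let $\mu$ be any partition with at most $\ell$ columns. A \emph{filling over $\mu$} is a sequence $T=(T_1,\ldots,T_\ell)$ of finite sets of positive integers. We picture the elements of $T_i$ stacked in increasing order on top of column $i$ of $\mu$. For each \emph{time} $t=0,1,2,\ldots$, define the sequence $b^T(t)$ by
\[
b^T_i(t)=b_i(\mu)+\#(T_i\cap[t]).
\]
Each entry grows by $0$ or $1$ at each step, so \emph{the difference of two entries changes by at most $1$ at each step}. In the plane and on the cylinder alike, a filling is a tableau precisely when, for every $t$, the inner shape and the entries at most $t$ together form an order ideal. This gives the following two descriptions.
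\begin{enumerate}
\item[(T1)] A filling $T$ is a semistandard Young tableau of some shape $\tau/\mu$ if and only if $b^T(t)$ is strictly decreasing for all $t$. In that case $b^T(t)=b(\tau)$ for large $t$.
\item[(T2)] The cylindric tableaux of shape $\ldm$ are the semistandard Young tableaux $T$ of shape $\la[d]/\mu$ such that $b^T_1(t)-b^T_\ell(t)<n$ for all $t$.
\end{enumerate}

\section{From skew tableaux to cylindric tableaux}\label{sec:expansion}

Fix $\la\inbox$. Let $R_d$ be the set of partitions $\tau$ with at most $\ell$ columns that can be reached from $\la$ by adding $d$ $n$-ribbons in succession, with a partition at every stage. If the ribbons have widths $w_1,\ldots,w_d$, put
\[
\vare(\tau/\la)=(-1)^{(\ell-w_1)+\cdots+(\ell-w_d)}.
\]
Lemma~\ref{lem:ribbons} will show that this sign does not depend on the ribbons chosen. Note that $\la[d]\in R_d$ and $\vare(\la[d]/\la)=1$. The goal of this section is \cite[Theorem 6.5]{McN06}.

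\begin{theorem}\label{thm:expansion}
Every cylindric skew shape $\ldm$ satisfies
\[
s_{\ldm}=\sum_{\tau\in R_d}\vare(\tau/\la)\,s_{\tau/\mu}
\]
in the variables $x_1,x_2,\ldots$\,. In particular, $s_{\ldm}$ is a symmetric function.
\end{theorem}

We first read off $R_d$ and $\vare$ from the sequences $b(\tau)$. This is the usual description of ribbon removal (see \cite[I.1, Example 8]{Mac95}), and we include its proof. Recall that the entries of $b(\la)$ are distinct elements of $\{0,\ldots,n-1\}$.

\begin{lemma}\label{lem:ribbons}
Let $\tau$ be a partition of $|\la|+dn$ with at most $\ell$ columns. Then $\tau\in R_d$ if and only if $b(\tau)$, reduced modulo $n$, is a rearrangement of $b(\la)$. If $\pi$ is the rearranging permutation, then $\vare(\tau/\la)=(-1)^{d(\ell-1)}\sgn\pi$.
\end{lemma}

\begin{proof}
Suppose that the partitions $\sigma\subseteq\tau$ differ exactly in columns $i,\ldots,j$. Then $\tau/\sigma$ is a ribbon if and only if its consecutive columns share exactly one row, that is, $b_p(\sigma)=b_{p+1}(\tau)$ for $i\leq p<j$. Its size is then $b_i(\tau)-b_j(\sigma)$. So removing an $n$-ribbon of width $w$ means lowering one entry of $b(\tau)$ by $n$, to a non-negative value not already present, and moving it $w-1$ places to the right to restore the order. This permutes the residues by a $w$-cycle. Since $(-1)^{\ell-w}=(-1)^{\ell-1}(-1)^{w-1}$, we get the ``only if'' statement and the sign.

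Conversely, suppose the residues are a rearrangement of $b(\la)$. As they are distinct, any entry that is at least $n$ can be lowered in this way. Repeating until all entries are less than $n$, we arrive at $b(\la)$.
\end{proof}

Let us say that a filling $T$ has a \emph{collision} at time $t\geq 0$ if two entries of $b^T(t)$ are congruent modulo $n$. The next result contains all the cancellation that we need, both here and in Section~\ref{sec:positivity}. It does not require $\mu$ to be cylindric.

\begin{proposition}\label{pro:exchange}
Let $\mu$ be a partition with at most $\ell$ columns. When
$\sum_{\tau\in R_d}\vare(\tau/\la)\,s_{\tau/\mu}$
is written as a signed sum over semistandard Young tableaux, the tableaux that have a collision cancel in pairs.
\end{proposition}

\begin{proof}
Let $T$ be such a tableau, of shape $\tau/\mu$. The entries of $b(\tau)$ are distinct modulo $n$ by Lemma~\ref{lem:ribbons}, so there is a last time $t$ at which $T$ has a collision. Take the lexicographically first pair $i<j$ with $b^T_i(t)\equiv b^T_j(t) \pmod n$. Define the filling $T^*$ by \emph{exchanging the entries greater than $t$ in column $i$ with the entries greater than $t$ in column $j$}. Then $x^{T^*}=x^T$, and:
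\begin{enumerate}
\item[(a)] for $u\leq t$, we have $b^{T^*}(u)=b^T(u)$;
\item[(b)] for $u>t$, the sequence $b^{T^*}(u)$ is congruent modulo $n$ to $b^T(u)$ with its $i$th and $j$th entries transposed.
\end{enumerate}
By (b) and the choice of $t$, the filling $T^*$ has no collision after time $t$. Now consider a difference $b^{T^*}_p(u)-b^{T^*}_{p+1}(u)$. It is positive for $u\leq t$, it is non-zero for $u>t$, and it changes by at most $1$ at each step. Hence it is always positive, and by (T1), $T^*$ is a semistandard Young tableau of some shape $\tau^*/\mu$.

We have $|\tau^*|=|\tau|$, so (b) and Lemma~\ref{lem:ribbons} give $\tau^*\in R_d$ and $\vare(\tau^*/\la)=-\vare(\tau/\la)$. Finally, (a) and (b) show that $T^*$ determines the same $t$, $i$ and $j$ as $T$, so $T^{**}=T$.
\end{proof}

\begin{example}
Take $k=1$, $\ell=3$, $d=1$ and $\la=\mu=\emptyset$. The signed sum is $s_{31}-s_{211}+s_{1111}$. For the one-column tableau $T=(\{1,2,3,4\},\emptyset,\emptyset)$, the sequences $b^T(0),\ldots,b^T(4)$ are
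\[
(2,1,0),\quad (3,1,0),\quad (4,1,0),\quad (5,1,0),\quad (6,1,0).
\]
As $n=4$, columns $1$ and $3$ collide at time $2$, and columns $1$ and $2$ collide at time $3$. Thus $T^*=(\{1,2,3\},\{4\},\emptyset)$, which has shape $(2,1,1)$ and the opposite sign. An exchange at the first collision would have produced $(\{1,2\},\emptyset,\{3,4\})$, which is not a tableau.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By Proposition~\ref{pro:exchange}, we need only identify the tableaux with no collision. Let $T$ be one, of shape $\tau/\mu$ with $\tau\in R_d$. The difference $b^T_1(t)-b^T_\ell(t)$ is less than $n$ at time $0$, because $\mu$ is cylindric. It changes by at most $1$ at each step and never equals $n$, so it stays less than $n$. In particular $\tau$ is cylindric, and its residues and size force $\tau=\la[d]$. So $T$ has sign $+1$ and, by (T2), is a cylindric tableau of shape $\ldm$.

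Conversely, a cylindric tableau of shape $\ldm$ satisfies $0<b^T_i(t)-b^T_j(t)<n$ for all $t$ and all $i<j$, and so it has no collision.
\end{proof}

\section{Schur-positivity and $F$-positivity}\label{sec:positivity}

For $D\subseteq[N-1]$, the \emph{fundamental quasisymmetric function} $F_D$ of degree $N$ is the sum of $x_{i_1}\cdots x_{i_N}$ over all $i_1\leq\cdots\leq i_N$ with $i_p<i_{p+1}$ for $p\in D$. These functions form a basis for the quasisymmetric functions of degree $N$, and we write $[F_D]f$ for the coefficient of $F_D$ in $f$. We call $f$ \emph{$F$-positive} if all these coefficients are non-negative, and \emph{Schur-positive} is defined similarly.

We say that $C$ is \emph{isomorphic to a skew shape} if there is a poset isomorphism from $C$ to a skew shape under which cylindric tableaux correspond to semistandard Young tableaux. The following combines \cite[Theorems 5.1 and 5.7]{McN06}.

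\begin{theorem}\label{thm:positivity}
For a cylindric skew shape $C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is isomorphic to a skew shape;
\item[(ii)] $s_C$ is Schur-positive;
\item[(iii)] $s_C$ is $F$-positive.
\end{enumerate}
\end{theorem}

We will use three standard facts. First, skew Schur functions are Schur-positive \cite[I.5 and I.9]{Mac95}. Secondly, the linear operators $s_\rho^\perp$ defined by $s_\rho^\perp s_\nu=s_{\nu/\rho}$ commute with one another, since they are adjoint to multiplications \cite[I.5, Example 3]{Mac95}. Thirdly, by \cite[Theorem 7.19.7]{ec2},
\begin{equation}\label{equ:gessel}
s_\nu=\sum_{S}F_{\Des(S)},
\end{equation}
where $S$ runs over the standard Young tableaux of shape $\nu$, and $\Des(S)$ is the set of $p$ such that $p+1$ lies in a higher row than $p$.

We begin by disposing of the shapes that do not really wrap around the cylinder.

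\begin{lemma}\label{lem:cut}
If $\ell=1$ or $\mu[1]\not\subseteq\la[d]$, then $C=\ldm$ is isomorphic to a skew shape.
\end{lemma}

\begin{proof}
If $\ell=1$, then $C$ is a single column. The right neighbour of $\cc{1}{j}$ is $\cc{1}{j+k}$, so the row conditions follow from the column conditions.

Otherwise, choose $i\in[\ell]$ with $\mu[1]'_i>\la[d]'_i$. If $\cc{i-1}{j}\in C$ then $j\geq\mu[1]'_i$, while if $\cc{i}{j}\in C$ then $j\leq\la[d]'_i$. So these two boxes are never both in $C$. Lift $C$ to columns $i,\ldots,i+\ell-1$ of $\mbz^2$. We get a finite convex set, that is, a skew shape, with the same horizontally and vertically adjacent pairs as $C$. By convexity, these pairs generate both the order and the tableau conditions.
\end{proof}

For the remaining shapes we compare two of the hooks $\eta_r=(r,1^k)$, namely the column $\eta_1=(1^{k+1})$ and $\eta_\ell=\emptyset[1]$. The next lemma reflects the fact that their classes in quantum cohomology are $0$ and $q$ respectively \cite[\S 2]{BCF99}. The idea of interchanging $\mu$ with a second partition and then translating is taken from the proof of \cite[Proposition 7.4]{McN06}, where it serves a different purpose.

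\begin{lemma}\label{lem:hooks}
Suppose that $\ell\geq2$ and $\mu[1]\subseteq\la[d]$. Then $\la/(d-1)/\mu$ is a cylindric skew shape, and
\[
s_{\eta_1}^\perp s_{\ldm}=0, \qquad s_{\eta_\ell}^\perp s_{\ldm}=s_{\la/(d-1)/\mu}.
\]
\end{lemma}

\begin{proof}
Since $\mu[1]$ has more than $k$ rows, we have $d\geq1$, and undoing the diagonal translation gives $\mu\subseteq\la[d-1]$. Theorem~\ref{thm:expansion} says that $s_{\ldm}=s_\mu^\perp s_{\la/d/\emptyset}$, and likewise with $d-1$ in place of $d$. As the operators commute, we may assume that $\mu=\emptyset$. Then
\[
s_{\eta_r}^\perp s_{\la/d/\emptyset}=\sum_{\tau\in R_d}\vare(\tau/\la)\,s_{\tau/\eta_r}.
\]
The sequence $b(\eta_1)$ begins with $n$ and, as $\ell\geq 2$, ends with $0$. So for $r=1$ every tableau has a collision at time $0$, and the sum vanishes by Proposition~\ref{pro:exchange}. For $r=\ell$, the sum is $s_{\la/d/\emptyset[1]}$ by Theorem~\ref{thm:expansion}, and the shape $\la/d/\emptyset[1]$ is the diagonal translate of $\la/(d-1)/\emptyset$.
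\end{proof}

Lemma~\ref{lem:hooks} already rules out Schur-positivity. By the second identity, some $s_\nu$ with $\nu\supseteq\eta_\ell\supseteq\eta_1$ occurs in $s_{\ldm}$. By the first, its non-zero image $s_{\nu/\eta_1}$ must be cancelled by other terms. The same comparison works in the $F$-basis.

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
The Schur-positivity of skew Schur functions shows that (i) implies (ii), and \eqref{equ:gessel} shows that (ii) implies (iii). Now let $C=\ldm$ have $N$ boxes and suppose that (i) fails. By Lemma~\ref{lem:cut}, the hypotheses of Lemma~\ref{lem:hooks} hold; in particular $N\geq n$.

Let $1\leq r\leq\ell$. A standard Young tableau $S$ of shape $\nu$ has $\Des(S)\cap[k+r-1]=[k]$ if and only if $1,\ldots,k+1$ go up the first column and $k+2,\ldots,k+r$ continue the first row. Indeed, the $k$ descents force the column, and each subsequent non-descent puts the next entry in a new column to the right. These $k+r$ entries fill $\eta_r$, so such $S$ correspond to the standard tableaux of shape $\nu/\eta_r$. By \eqref{equ:gessel}, the identity
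\[
\sum_{D\cap[k+r-1]=[k]}[F_D]f \;=\; \text{coefficient of $x_1x_2\cdots x_{N-k-r}$ in $s_{\eta_r}^\perp f$}
\]
therefore holds when $f$ is a Schur function of degree $N$. By linearity it holds for $f=s_C$. Taking $r=1$ and $r=\ell$ and applying Lemma~\ref{lem:hooks}, we obtain
\[
\sum_{D\supseteq[k]}[F_D]s_C=0
\qquad\text{and}\qquad
\sum_{D\cap[n-1]=[k]}[F_D]s_C>0 .
\]
The second sum is positive because it counts the linear extensions of the finite, possibly empty, poset $\la/(d-1)/\mu$. Every term of the second sum occurs in the first, so the first sum has a negative term. Thus (iii) fails.
\end{proof}

\begin{note}
For $k,\ell\geq2$, isomorphisms in \cite{McN06} are the poset isomorphisms that preserve weak (horizontal) and strict (vertical) edges. Any such isomorphism matches the tableaux, and the one built in Lemma~\ref{lem:cut} is of this kind. Hence Theorem~\ref{thm:positivity} holds under that definition as well. We phrased the definition in terms of tableaux so that it also applies when $k=1$ or $\ell=1$; compare \cite[Note 3.9]{McN06}.
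\end{note}

\end{document}
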